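\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Comment on mode coupling in random lasers: Overlapping random
modes are weakly coupled at any pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Comment on the experiment of Cao et al. [Phys. Rev. B {\bf 67},
161101(R) (2003)], Deych suggested that overlapping modes of a random
laser are usually strongly coupled, $C>1$, and called for a statistical
analysis of $C$. Here we prove the opposite for a good-cavity laser with
Gaussian random modes. Saturation and population pulsations are both
kept to all orders. For any number of modes forming separated doublets
of arbitrary splitting or narrow clusters, $C<1$ at all intensities, and
a single stationary state attracts all positive initial intensities. For
two modes sharing $n$ speckles, the probability of $C>1$ near threshold
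decays as $\exp(-{\rm const}\sqrt n)$, and we find the constant.
\end{abstract}

\maketitle

In a Comment\cite{Deych} on the splitting of a random-laser line
observed by Cao \emph{et al.},\cite{Cao} Deych pointed out that
non-linear coupling hinders two-mode lasing. He expressed the coupling
coefficient $C$ of the third-order theory\cite{Lamb} through the modes
of an inhomogeneous medium. Since the splitting is seldom seen, he
proposed that overlapping modes have $C>1$ in all but rare
configurations, and left the statistics of $C$ as an open question. We
answer this question for the standard random-wave model of the
modes,\cite{Berry} and find that the rare event is $C>1$. Our main
result is that the coupling stays weak beyond the third order, at any
pumping, and for any number of modes with a spectrum of the type
specified below.

The difficulty is that spatial hole burning lowers $C$, while pulsations
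of the inversion at the beat frequency can raise it by a factor of four
and cause bistability.\cite{Lamb,Zhukovsky} Gaussian modes have been
studied in the third order,\cite{MB,Hackenbroich,Zaitsev,Review} where
the coefficients of Ref.~\onlinecite{Zaitsev} already give $C\le4/9$ for
real modes at the line center in an infinite sample. The steady-state
\emph{ab initio} theory\cite{SALT} keeps all orders of saturation but
omits the pulsations, and the diagrammatic theory\cite{Diagrams}
restores them as an expansion. Harayama, Sunada, and
Shinohara\cite{HSS} considered strong pumping and strong pulsations.
Truncating an expansion in the beat terms, and assuming nearly identical
intensity patterns, they found all multi-mode states of a chaotic cavity
to be unstable. Their conclusion was challenged experimentally and
numerically,\cite{Cerjan} and the fluctuations of chaotic modes were
found not to be small.\cite{Ketzmerick} We know of no earlier stability
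result for random modes that treats both effects exactly.

We use the semiclassical equations of a good-cavity laser,\cite{Lamb}
measuring time in units of the inversion lifetime. The field is
$E=\sum_jE_j$, with $E_j=\sqrt{I_j}f_j({\bf r})e^{-i\theta_j(t)}$ and
$\theta_j=\omega_jt+\varphi_j$. The finitely many modes have fixed
profiles and lie near the center of a broad homogeneous line, so that
the polarization follows the field. The intensities change slowly
compared with the inversion and with the beats, and there are no
combination resonances. Then
\begin{eqnarray}
\partial_tD&=&1-D-|E|^2D,\label{D}\\
\dot I_j&=&2I_j\left[p\,g_j(I)-\kappa_j\right],\label{I}\\
I_jg_j&=&\int w({\bf r})\left\langle D\,{\rm Re}(E_j^*E)\right\rangle
d{\bf r}.\label{g}
\end{eqnarray}
Here $D$ is the inversion divided by its unsaturated value, $p>0$ is the
pumping, $\kappa_j>0$ are the losses, and the brackets denote averaging
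over the phases $\varphi_j$. The integrable weight $w\ge0$ contains the
dielectric function and the pump profile. At arbitrary intensities the
coupling coefficient of two modes is
\begin{equation}\label{C}
C_{jk}(I)=\frac{(\partial g_j/\partial I_k)(\partial g_k/\partial I_j)}
{(\partial g_j/\partial I_j)(\partial g_k/\partial I_k)},
\end{equation}
and the usual $C$ is its value at $I=0$.

In the random-wave model $f_j=\sqrt{A_j({\bf r})}\,\xi_j({\bf r})$. The
$\xi_j$ are independent Gaussian speckle fields of unit variance, either
all real ($b=1/2$) or all circular complex ($b=1$). The envelopes
$A_j\ge0$ are arbitrary bounded functions with $\int wA_j\,d{\bf r}>0$,
so any degree of overlap is allowed. We first take the limit of many
speckles, in which the integrand of Eq.~(\ref{g}) is replaced by its
Gaussian average. The statements below are exact consequences of this
model.

The average can be done in closed form. Put $c_j=\sqrt{I_j}f_j$, so that
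$|E|^2=c^\dagger B(t)c$ with $B_{jk}=\cos(\theta_j-\theta_k)$ for real
modes and $B_{jk}=e^{i(\theta_j-\theta_k)}$ for complex ones. The
bounded solution of Eq.~(\ref{D}) is
\[
D(0)=\int_0^\infty e^{-s-c^\dagger Kc}ds,\qquad
K(s)=\int_{-s}^0B(t)dt\ge0 .
\]
Let $X={\rm diag}(x_j)$, $x_j=A_jI_j/b$. As in the theory of integrated
Gaussian noise,\cite{Kac} the average of $cc^\dagger e^{-c^\dagger Kc}$
is $b(1+XK)^{-1}X\det(1+XK)^{-b}$. Therefore
$g_j=\int wA_jG_j\,d{\bf r}$, where
\begin{equation}\label{G}
G_j=\int_0^\infty e^{-s}\left\langle
\frac{{\rm Re}\left[B(0)(1+XK)^{-1}\right]_{jj}}{\det(1+XK)^b}
\right\rangle ds .
\end{equation}
This formula holds for all frequencies and intensities. For bounded
$X\ge0$ the fraction and its derivatives in $X$ grow at most as powers
of $s$, which permits differentiation and passage to limits under the
integral.

Suppose now that the spectrum consists of any number of groups, and that
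the beats between different groups are fast,
$|\omega_j-\omega_k|\to\infty$. The matrix $K$ then becomes block
diagonal. Each group is either a \emph{doublet}, two modes with an
arbitrary splitting $\delta>0$ of its own, or a \emph{cluster}, any
number of modes whose beats are slow, so that $K=sB$ in its block. In a
cluster the inversion follows the beats completely, which is the regime
of Ref.~\onlinecite{HSS}. An isolated mode is a cluster of size one. For
complex modes only, we require the envelopes within each cluster to be
linearly independent in the pumped region. This excludes marginal cases
such as $C=1$.

The main result is the following. \emph{For all $I_j\ge0$ and every real
vector $u\neq0$,}
\begin{equation}\label{main}
\sum_{j,k}u_ju_k\frac{\partial g_j}{\partial I_k}<0 .
\end{equation}
\emph{In particular, $C_{jk}(I)<1$ for every pair of modes. At every
pumping, all solutions of Eq.~(\ref{I}) with positive initial
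intensities converge to one and the same stationary state.}

To prove Eq.~(\ref{main}), fix ${\bf r}$, put $v_j=A_ju_j$, and let a
prime denote $\sum_kv_k\partial/\partial x_k$. The left side of
Eq.~(\ref{main}) equals $-b^{-1}\int wQ\,d{\bf r}$, where
$Q=-(\sum_jv_jG_j)'$. For each group $a$ define
$\ell_a=\ln\det(1+X_aK_a)$ and
\[
\sigma_a=s\sum_{j\in a}v_j{\rm Re}\left[B(0)(1+XK)^{-1}\right]_{jj}.
\]
With $Y=\exp(-s-b\sum_a\ell_a)$ and $\Lambda=\sum_a\ell_a'$,
Eq.~(\ref{G}) gives
\begin{equation}\label{Q}
Q=\int_0^\infty\frac{ds}{s}\Big\langle Y\Big[b\Lambda\sum_a\sigma_a
-\sum_a\sigma_a'\Big]\Big\rangle .
\end{equation}

For a cluster, let $V={\rm diag}(v_j)$ and $M=K(1+XK)^{-1}$ in its
block. The matrix $M$ is Hermitian and non-negative, has the same range
as $B$, and obeys $M'=-MVM$. Hence
\begin{equation}\label{cluster}
\sigma={\rm tr}\,VM=\ell',\qquad
-\sigma'={\rm tr}\,(M^{1/2}VM^{1/2})^2\ge0 .
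\end{equation}
Equality requires $BVB=0$. For real modes this implies
$\sum_jv_je^{2i\theta_j}=0$, which fails for almost all phases unless
all these $v_j$ vanish. For complex modes it means $\sum_jA_ju_j=0$. By
the independence of the envelopes, this holds throughout the pumped
region only if all these $u_j$ vanish.

For a doublet, with modes labeled 1 and 2, the diagonal elements of $K$
equal $s$. Let $\psi$ be the value of $\theta_1-\theta_2$ at $t=-s/2$.
Then $K_{12}$ is $(2/\delta)\sin(\delta s/2)$ multiplied by $\cos\psi$
for real modes and by $e^{i\psi}$ for complex ones. We use the uniformly
distributed $\psi$ as the averaging variable and hold it fixed when $s$
varies. Terms of $\sigma$ that are odd in $\psi$ average to zero and can
be dropped. Inverting the $2\times2$ matrix, we obtain
\begin{eqnarray}
\Delta\equiv e^{\ell}&=&1+s(x_1+x_2)+qx_1x_2,\nonumber\\
\sigma&=&s\left[v_1(1+hx_2)+v_2(1+hx_1)\right]/\Delta,\label{doublet}
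\end{eqnarray}
where
\[
q=s^2-2\mu\,\frac{1-\cos\delta s}{\delta^2},\qquad
h=\frac{\partial_sq}{2}=s-\mu\,\frac{\sin\delta s}{\delta}.
\]
Here $\mu=\cos^2\psi$ for real modes and $\mu=1$ for complex ones.

We need the following properties of $q$ at $s>0$:
\begin{equation}\label{rho}
0<q\le s^2,\qquad \partial_s^2q\ge0,\qquad
\frac12<\rho\equiv\frac{sh}{q}<2 .
\end{equation}
The bound $q\le s^2$ is evident. Since
$\partial_s^2q=2(1-\mu\cos\delta s)$, the function $q$ is strictly
convex. It vanishes at $s=0$ together with its derivative, so $q>0$ and
$\rho>1/2$. Next, $2q-sh=(1-\mu)s^2+\mu\,\Omega(\delta s)/\delta^2$,
with
\[
\Omega(z)=z^2+z\sin z-4+4\cos z .
\]
This function and its first three derivatives vanish at $z=0$, and its
fourth derivative is $z\sin z$. Thus $\Omega>0$ on $(0,\pi]$. For
$z\ge\pi$ its derivative $2z+z\cos z-3\sin z$ is at least $z-3>0$. This
proves $\rho<2$.

Introduce $m_1=s+qx_2$, $m_2=s+qx_1$, and
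\[
z_j=\frac{m_jv_j}{\Delta},\qquad \tau_j=1-\frac{s}{m_j},\qquad
\eta=\frac{q\Delta}{m_1m_2}.
\]
We have $0\le\tau_j<1$, and $0<\eta\le1$ because
$m_1m_2-q\Delta=s^2-q$. Put also $U=z_1+z_2$, $W=z_1-z_2$,
$\tau=(\tau_1+\tau_2)/2$, and
\[
F=\tau_1z_1+\tau_2z_2=q(x_2v_1+x_1v_2)/\Delta .
\]
Equation (\ref{doublet}) gives $\ell'=U$, $\sigma=U+(\rho-1)F$, and
$-\sigma'=\sigma U-2\rho\eta z_1z_2$, that is,
\begin{equation}\label{sigma}
-\sigma'=\left(1-\frac{\rho\eta}{2}\right)U^2+\frac{\rho\eta}{2}W^2
+(\rho-1)FU .
\end{equation}
If $x_1=x_2=0$, then $F=0$ and this form is positive definite. Such
doublets contribute to Eq.~(\ref{Q}) in the same way as clusters. We
call the remaining doublets active, and write $\sum^*$ for sums over
them.

The first term in Eq.~(\ref{Q}), which couples different groups, can be
negative. We control it by integrating by parts in $s$. For an active
doublet let $\nu=s\,\partial_s\ell$ and $H=F^2/\nu$. Since
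$(x_1m_1+x_2m_2)/\Delta=2\tau/\eta$,
\begin{equation}\label{nu}
\nu=\frac{s(x_1+x_2)+2\rho qx_1x_2}{\Delta}
\ge\frac{2\tau}{\eta}\min(\rho,1)>0 .
\end{equation}
Complete the square in $\Lambda$, and then use $|\rho-1|\le1$ and the
Cauchy--Schwarz inequality:
\begin{eqnarray}
b\Lambda\sum_a\sigma_a&\ge&
-\frac b4\Big[{\sum}^*(\rho_a-1)F_a\Big]^2\nonumber\\
&\ge&-\frac b4\Big({\sum}^*\nu_a\Big){\sum}^*H_a .\label{CS}
\end{eqnarray}
Every $\ell_a$ is non-decreasing in $s$, so that
$bY\sum^*\nu_a\le-s\,\partial_sY$. Moreover,
\[
H=\frac{q^2(x_2v_1+x_1v_2)^2}{s\,\Delta\,\partial_s\Delta}
\]
is bounded by a constant times $s^3$, so there are no boundary terms.
Logarithmic differentiation, with $\partial_s^2\Delta\ge0$, gives
$s\,\partial_sH\le(4\rho-1-\nu)H$. Thus, for each active doublet,
\begin{eqnarray*}
\int_0^\infty\frac{ds}{s}\,bYH{\sum}^*\nu_a
&\le&\int_0^\infty Y\partial_sH\,ds\\
&\le&\int_0^\infty\frac{ds}{s}\,Y(4\rho-1-\nu)H .
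\end{eqnarray*}
The groups are now separated:
\begin{equation}\label{T}
Q\ge\int_0^\infty\frac{ds}{s}\Big\langle Y\sum_aT_a\Big\rangle,
\end{equation}
where $T=-\sigma'+F^2/4-(4\rho-1)F^2/(4\nu)$ for an active doublet and
$T=-\sigma'$ for any other group.

It remains to show that $T$ is positive definite for an active doublet.
By Eqs.~(\ref{sigma}) and (\ref{nu}),
\[
T\ge(1-\eta)\left[U^2+(\rho-1)FU+F^2/4\right]+\eta R_\rho ,
\]
where
\begin{eqnarray*}
R_\rho&=&\left(1-\frac\rho2\right)U^2+\frac\rho2W^2+(\rho-1)FU\\
&&+\frac{F^2}{4}-\frac{4\rho-1}{8\min(\rho,1)}\,\frac{F^2}{\tau}.
\end{eqnarray*}
The square bracket is non-negative because $|\rho-1|\le1$. For
$1/2<\rho\le1$ we use $F^2\le2\tau(z_1^2+z_2^2)=\tau(U^2+W^2)$ and
$(\rho-1)FU+F^2/4\ge-(1-\rho)U^2$. They give
\[
R_\rho\ge\frac{(2\rho-1)^2}{8\rho}\left(U^2+W^2\right).
\]
For $\rho=2$ we substitute $U=F/\tau-\zeta W$, where
$\zeta=(\tau_1-\tau_2)/(2\tau)$ and $|\zeta|\le1$, and find
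\[
R_2=(1-\zeta^2)W^2+\left(\zeta W-\frac F2\right)^2
+\frac{F^2}{8\tau}\ge0 .
\]
Finally, $R_\rho=(2-\rho)R_1+(\rho-1)R_2$ for $1\le\rho<2$. So $T>0$ in
the whole range (\ref{rho}), unless $v_1=v_2=0$. All terms of
Eq.~(\ref{T}) are therefore non-negative, and any group containing a
non-zero $u_j$ makes $\int wQ\,d{\bf r}$ strictly positive. This proves
Eq.~(\ref{main}). Writing $g_{jk}=\partial g_j/\partial I_k$, we also
have $g_{jk}g_{kj}\le(g_{jk}+g_{kj})^2/4<g_{jj}g_{kk}$, which is
$C_{jk}<1$.

The statement about the dynamics follows by standard arguments.
Averaging Eq.~(\ref{D}) gives
$I\cdot g=\int w(1-\langle D\rangle)d{\bf r}\le\bar w$, where
$\bar w=\int w\,d{\bf r}$. Consider the simplex $I_j\ge0$,
$\kappa\cdot I\le p\bar w+1$. It is compact and convex, and $g$ is
continuous. By the Hartman--Stampacchia theorem\cite{HS} it contains a
point $I^0$ such that $[\kappa-pg(I^0)]\cdot(I-I^0)\ge0$ for all its
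points $I$. The choice $I=0$ shows that $\kappa\cdot I^0\le p\bar w$, so
$I^0$ is not on the outer face. Consequently
\begin{equation}\label{state}
pg_j(I^0)\le\kappa_j,\quad\mbox{with equality if }I^0_j>0 .
\end{equation}
For any point satisfying Eq.~(\ref{state}), the Volterra
function\cite{Goh} $L=\sum_j(I_j-I_j^0\ln I_j)$ obeys
\[
\dot L\le2p\,(I-I^0)\cdot\left[g(I)-g(I^0)\right].
\]
By Eq.~(\ref{main}) the right side is negative for $I\neq I^0$. The
function $L$ is bounded below and grows without bound as $|I|\to\infty$,
so $I(t)$ and $\dot I(t)$ are bounded. The right side is then integrable
and uniformly continuous in time, and must tend to zero. Hence
$I(t)\to I^0$, which also shows that $I^0$ is unique. This completes the
proof. Bistability, hysteresis, and sustained oscillations of the
intensities are all excluded.

Strong coupling can still occur as a fluctuation in a finite sample. Let
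two modes with the same envelope occupy independent speckle cells $i$,
with intensities $P_{ji}=|\xi_{ji}|^2$. The weights $w_i$ of the cells,
which include the dielectric function, lie in a fixed interval
$[w_0,1]$, $w_0>0$, and the largest equals 1. The effective number of
speckles is $n=\sum_iw_i$. The third-order expansion of Eqs.~(\ref{D})
and (\ref{g}) gives the overlap formula of Ref.~\onlinecite{Deych} with
its known prefactor,\cite{Zhukovsky}
\[
C=\frac{\lambda^2S_{12}^2}{S_{11}S_{22}},\qquad
S_{jk}=\frac1n\sum_iw_iP_{ji}P_{ki},
\]
where $\lambda=1+1/(1+\delta^2)$. As $n\to\infty$, $S_{12}\to1$ and
$S_{jj}\to\chi=1+1/b$. \emph{At fixed $\delta>0$,}
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\ln{\rm Prob}(C>1)}{\sqrt n}=
\begin{cases}-\sqrt{1+2\delta^2},&b=1/2,\\ -2\delta,&b=1.\end{cases}
\end{equation}

The mechanism is the single large term familiar from sums of
heavy-tailed variables.\cite{Nagaev} The right side of Eq.~(\ref{tail})
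is $-2by_c$, where $y_c^2=(\chi-\lambda)/(\lambda-1)$. For the lower
bound take $y>y_c$, and require both intensities in one cell of weight 1
to lie in $[y\sqrt n,y\sqrt n+1]$. The probability of this event is
$\exp[-2by\sqrt n+O(\ln n)]$. The other cells obey the law of large
numbers, so that $\sqrt C\to\lambda(1+y^2)/(\chi+y^2)>1$.

For the upper bound call a cell hot if $P_{1i}+P_{2i}>n^{1/16}$. Each of
the other cells adds at most $n^{-7/8}$ to $S_{jk}$. By Hoeffding's
inequality, their total contributions to $S_{12}$ and $S_{jj}$ are
within any fixed $\varepsilon$ of 1 and $\chi$, except with probability
$O(e^{-{\rm const}\,n^{3/4}})$. Let $y_j^2$ be the contribution of the
hot cells to $S_{jj}$. Their contribution to $S_{12}$ is at most
$y_1y_2$. Outside the exceptional event, $C>1$ therefore implies
\[
\lambda(1+\varepsilon+y_1y_2)>\sqrt{S_{11}S_{22}}
\ge\chi-\varepsilon+y_1y_2 ,
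\]
and so $y_1y_2>y_c^2-O(\varepsilon)$. The sum $J$ of $P_{1i}+P_{2i}$
over the hot cells then satisfies
$J\ge(y_1+y_2)\sqrt n\ge2[y_c-O(\varepsilon)]\sqrt n$. For $0<b_1<b$ the
mean of $e^{b_1J}$ is at most
$[1+O(e^{-{\rm const}\,n^{1/16}})]^{n/w_0}$, which tends to 1. Markov's
inequality, followed by $\varepsilon\to0$ and $b_1\to b$, completes the
proof of Eq.~(\ref{tail}).

Weak coupling does not mean that every line splits, because the second
mode may be too lossy. Consider one doublet with $A_j=\bar w=1$ and
$\kappa_1\le\kappa_2$. If mode 1 lases alone, with $x=I_1/b$, then
Eq.~(\ref{doublet}) gives
\begin{eqnarray*}
g_1&=&\int_0^\infty\frac{e^{-s}ds}{(1+sx)^{1+b}}=\frac{\kappa_1}{p},\\
g_2-g_1&=&x\int_0^\infty
\frac{s-b\,\delta^{-1}\sin\delta s}{(1+sx)^{1+b}}\,e^{-s}ds>0 .
\end{eqnarray*}
Exchanging the labels shows that mode 2 alone never satisfies
Eq.~(\ref{state}). Above threshold, the attracting state thus contains
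both modes exactly when $g_2/g_1>\kappa_2/\kappa_1$. As $p\to\infty$ we
have $x\to\infty$ and $xg_1\to1/b$. For real modes $g_2/g_1$ grows as
$\sqrt x$. Strong pumping then produces stable two-mode lasing for any
losses, in contrast with the result of Ref.~\onlinecite{HSS} for nearly
identical patterns. For complex modes,
\begin{eqnarray}
\lim_{p\to\infty}\frac{g_2}{g_1}&=&1+\int_0^\infty
\frac{s-\delta^{-1}\sin\delta s}{s^2}\,e^{-s}ds\nonumber\\
&=&\frac12\ln(1+\delta^2)+\frac{\arctan\delta}{\delta}.\label{gap}
\end{eqnarray}
At strong pumping the line is split if $\kappa_2/\kappa_1$ is below this
value, which is $1+\delta^2/6+O(\delta^4)$, and is single if
$\kappa_2/\kappa_1$ is above it.

A similar bound holds for complex modes at all $p$. Integration by parts
gives $g_1=\int_0^\infty se^{-s}(1+sx)^{-1}ds$. The mean of $s$ with
this weight is at most 2, its value at $x=0$. Together with
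$h\le\delta^2s^3/6$, this yields $g_2/g_1\le1+\delta^2/3$. Such a
doublet therefore never splits if $\delta^2\le3(\kappa_2/\kappa_1-1)$.
Thus close lasing lines can be rare even though $C<1$.

Finally, the restriction on the spectrum cannot simply be dropped from
Eq.~(\ref{main}). Take complex modes with $A_j=1$, for which the phases
cancel from Eq.~(\ref{G}). On $L^2(0,s)$ define $e_j(t)=e^{i\omega_jt}$
and ${\cal R}=(1+\sum_jx_j|e_j\rangle\langle e_j|)^{-1}$. Let
$\Phi=\sum_jv_je_j$, and let ${\cal V}$ be the operator with kernel
$\Phi(t-t')$. The matrix $K$ is the Gram matrix of the $e_j$, so the
numerator in Eq.~(\ref{G}) is ${\rm Re}({\cal R}e_j)(0)$. Give intensity
$x$ to two modes at the frequencies 0 and $\delta\le1$, and zero
intensity to all others. Then
\begin{eqnarray*}
Q&=&{\rm Re}\int_0^\infty e^{-s}\Delta^{-1}N(s)\,ds,\\
N&=&{\rm tr}({\cal RV})\,({\cal R}\Phi)(0)+({\cal RVR}\Phi)(0).
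\end{eqnarray*}
By choosing the other frequencies and $v$, we can make $\Phi$ any finite
real combination of the functions $1-\cos\omega t$. The operator
$1-{\cal R}$ has rank two and norm at most 1, and functions in its range
obey $|f(0)|^2\le(2h/q)\|f\|^2\le4\|f\|^2/s$. Since
${\rm tr}\,{\cal V}=0$, it follows that
$|N|\le{\rm const}\cdot s\max_{[0,s]}|\Phi|^2$. Also
$\delta^2x^2/\Delta\le\delta^2/q\le{\rm const}\,(s^{-4}+s^{-2})$. Let
$x\to\infty$ and then $\delta\to0$. By dominated convergence,
\[
\delta^2x^2Q\to12\int_0^\infty e^{-s}s^{-4}N(s)\,ds,
\]
where ${\cal R}$ is replaced by the projector $\Pi$ onto the functions
orthogonal to 1 and $t$.

For $1<\alpha<2$, the function $|t|^\alpha$ is proportional to
$\int_0^\infty(1-\cos\omega t)\omega^{-1-\alpha}d\omega$. Truncating this
integral and taking Riemann sums, we can approach $\Phi=|t|^\alpha$ with
the same bound on $N$. By scaling, the limit then becomes
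$12\,\Gamma(2\alpha-2)N(1)$. On the unit interval,
$(\Pi f)(0)=f(0)-\int_0^1(4-6t)f\,dt$. As $\alpha\to1$, one has
${\rm tr}(\Pi{\cal V})\to-2/15$ and
$\Pi\Phi/(\alpha-1)\to f_0=t\ln t+1/3-t/6$, while
$(\Pi{\cal V}f_0)(0)\to\int_0^1(2t^3-4t^2)f_0\,dt=-7/900$. Hence
\[
12\,\Gamma(2\alpha-2)N(1)\to6\left(-\frac{2}{45}-\frac{7}{900}\right)
=-\frac{47}{150}.
\]
Thus $Q<0$ for some finite set of modes at finite intensities.

This example violates Eq.~(\ref{main}), but it does not establish
bistability. Whether the lasing state is unique for every spectrum
remains open, and Eq.~(\ref{G}) gives a starting point for deciding it.
Our results also do not cover frequency locking, pulsed pumping, or
modes with correlated speckle, such as two hybridized localized states.
Strong coupling observed between modes containing many speckles would
point to a departure of this kind from the model, since overlap alone
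does not produce it.

\end{document}
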